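\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\DL}[1]{\mathcal{D}'_{L^1,#1}}
\newcommand{\pF}{\ensuremath{(\mathcal{F})}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\ffi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
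\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Convolvable distributions in arbitrary rank]{Distributions that are convolvable with Poisson kernels of solvable extensions of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{homogeneous Lie groups, $NA$ groups, integrable distributions, $\cS'$-convolution, Poisson kernel}

\begin{abstract}
Damek, Dziuba\'nski, Jaming and P\'erez-Esteva proved that the distributions on a homogeneous Lie group $\fN$ that are $\cS'$-convolvable with the Poisson kernel of a one-dimensional extension form a weighted space of integrable distributions. We replace their hypothesis on the kernel by a necessary and sufficient one, and we pass to extensions $\fN\rtimes\R^d$ of any rank. If integrable distributions are defined by right-invariant derivatives, the characterization holds for every Poisson kernel. If they are defined by left-invariant derivatives, as in the original theorem, and the action is diagonal, it holds for every Poisson kernel exactly when root spaces with non-proportional roots commute. For a symmetric space it then holds exactly when all irreducible factors have rank one. The main tools are two-sided and derivative estimates for Poisson kernels in higher rank.
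\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the boundary data of harmonic functions on solvable groups $\fS=\fN\rtimes\R^d$, where $\fN$ is a homogeneous Lie group. We ask which distributions on $\fN$ have a Poisson integral, and we put no restriction on the rank $d$.

The model is the half-space $\R^{n+1}_+$. Alvarez, Guzm\'an-Partida and Sk\'ornik \cite{AGS} showed that a tempered distribution $T$ is $\cS'$-convolvable with $P(x)=c_n(1+|x|^2)^{-(n+1)/2}$ if and only if $PT$ is integrable, that is, a finite sum of derivatives of $L^1$-functions. They also treated products of half-planes, and the resulting harmonic extensions are studied in \cite{AGP}. Damek, Dziuba\'nski, Jaming and P\'erez-Esteva \cite{DDJP} carried this over to homogeneous groups. With $\check P(\xi)=P(\xi^{-1})$, their main theorem reads
\begin{equation}\label{eq:goal}
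T\text{ is $\cS'$-convolvable with }P\iff \check P\,T\text{ is an integrable distribution}.
\end{equation}
Their hypothesis, called $(\mathcal R_\Gamma)$, is that $P$ is comparable to a power of a homogeneous norm at infinity and that each derivative improves the decay by its homogeneous degree. By the work of Buraczewski, Damek and Hulanicki \cite{BDH}, this covers the Poisson kernels of H\"ormander operators when $d=1$ and the action is diagonal. In higher rank it already fails for a product of two half-planes.

On a non-abelian group, \eqref{eq:goal} has two meanings, since integrable distributions can be defined with left-invariant or with right-invariant derivatives. The first choice is made in \cite{DDJP}, where the second is mentioned as an alternative. We treat both, and prove the following.

\begin{enumerate}
\renewcommand{\theenumi}{\Alph{enumi}}
\item For an arbitrary kernel in $\cS'$, we give a necessary and sufficient condition for the convolvable distributions to form a given weighted space of integrable distributions (Theorem \ref{th:crit}). This contains the theorem of \cite{DDJP}. With the left choice, no improved decay of the derivatives is needed, but the size estimate alone suffices only on abelian groups. With the right choice it always suffices.
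\item With the right choice, \eqref{eq:goal} holds in every rank, for every action, and for every H\"ormander operator whose drift contracts $\fN$ (Theorem \ref{th:main}(i)).
\item With the left choice, \eqref{eq:goal} holds for all these operators if $\fN$ is a product of factors on each of which $\R^d$ acts through one parameter. This includes all homogeneous manifolds of negative curvature \cite{He}. For diagonal actions the condition is also \emph{necessary}: without it, there is an elliptic operator for which no weight describes the convolvable distributions (Theorem \ref{th:main}(ii),(iii)). The same failure occurs for the Laplace--Beltrami operator of every irreducible symmetric space of non-compact type and rank at least two (Corollary \ref{cor:sym}).
\end{enumerate}
In the positive cases of (B) and (C), the Poisson integral of $T$ is harmonic and has boundary value $T$ in $\cS'$ (Theorem \ref{th:dir}). For the left choice, we do not classify the non-diagonal actions of rank at least two.

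Statements (A) and (B) need only functional analysis and Harnack's inequality. The difficulty is in (C). Harnack's inequality controls the left-invariant derivatives of $P$, whereas the left choice calls for the right-invariant ones. Sharp estimates of $P$ are known in rank one \cite{D96,BDH}, and there are upper bounds for some groups of higher rank, see \cite{PU}. Here we must compare the derivatives of $P$ with $P$ itself, so we cannot afford any loss. As in \cite{DHU,PU}, we condition the diffusion on its $\R^d$-component. We then obtain matching upper and lower bounds from a fact about Gaussian random walks: a weight whose logarithm is Lipschitz for the uniform norm cannot hold the walk near its maximum for long.

Section \ref{sec:back} collects what we need about groups and kernels. Section \ref{sec:dist} deals with distributions and proves (A). The main theorem is in Section \ref{sec:main}. It uses three global estimates of the Poisson kernel, which are proved in Section \ref{sec:glob} from the material of Section \ref{sec:back} alone.

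\section{Background and preliminary results}\label{sec:back}

The letters $C,c$ denote positive constants that may change at each occurrence, and $f\asymp g$ means $cg\le f\le Cg$.

\subsection{Homogeneous Lie groups and invariant differential operators}

Let $\fN\neq\{0\}$ be a homogeneous Lie group, that is, a connected and simply connected nilpotent Lie group that admits dilations. We identify $\fN$ with its Lie algebra $\fn$ by the exponential map. The identity is then $0$, and Haar measure is Lebesgue measure. We fix a Euclidean norm on $\fn$ with closed unit ball $B$, and set $\scal{x}=1+\|x\|$.

For $X\in\fn$ let
$$
X^lf(\xi)=\partial_t f(\xi\exp tX)|_{t=0},\qquad X^rf(\xi)=\partial_t f(\exp(tX)\xi)|_{t=0}.
$$
These fields generate the algebras $\cU_l$ and $\cU_r$ of left- and right-invariant differential operators. At the point $\xi$ we have $X^l=(\Ad(\xi)X)^r$. Convolution is given by $f*g(\xi)=\int f(x)g(x^{-1}\xi)\,dx$. Thus $D(f*g)=f*Dg$ for $D\in\cU_l$, and $D(f*g)=(Df)*g$ for $D\in\cU_r$.

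\begin{lemma}\label{lem:prod}
We have $\scal{z_1\cdots z_n}\le C(1+\sum\|z_i\|)^C$, with $C$ independent of $n$. An infinite product $z_1z_2\cdots$ converges if $\sum\|z_i\|<\infty$.
\end{lemma}

\begin{proof}
Realize $\fn$ by strictly upper triangular $q\times q$ matrices. In the expansion of $e^{z_1}\cdots e^{z_n}-I$, the terms of degree at least $q$ vanish. The norm of this matrix is therefore at most $\sum_{p=1}^{q-1}(C\sum\|z_i\|)^p$. The logarithm is polynomial on unipotent matrices, which gives the bound. The same estimate for the tails gives convergence.
\end{proof}

\subsection{Solvable extensions and Poisson kernels}

Let $\fa=\R^d$ act continuously on $\fN$ by automorphisms $\sigma_a$. The group $\fS=\fN\rtimes\fa$, with identity $e$, and its action on $\fN$ are given by
$$
(x,a)(y,b)=(x\sigma_a(y),a+b),\qquad (x,a)\cdot\xi=x\sigma_a(\xi).
$$
We say that $Z\in\fa$ \emph{contracts} $\fN$ if $\|\sigma_{tZ}\|\le Ce^{-ct}$ for $t\ge0$. We only consider extensions for which such a vector exists. Let $\dist(s)$ be the distance from $e$ to $s$ for a left-invariant Riemannian metric. Conjugation by $(0,tZ)$ and Lemma \ref{lem:prod} give, respectively,
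\begin{equation}\label{eq:dist}
\dist(x,0)\le C\log(2\scal{x}),\qquad \scal{x}+e^{|a|}\le Ce^{C\dist(x,a)} .
\end{equation}

\begin{definition}
A left-invariant operator $\cL=Y_1^2+\dots+Y_m^2+Y_0$ on $\fS$ is \emph{admissible} if the vector fields $Y_1,\dots,Y_m$ generate the Lie algebra of $\fS$ and the image $Z$ of $Y_0$ in $\fa$ contracts $\fN$.
\end{definition}

For $d=1$ and a diagonal action, these are the operators of \cite{DDJP}. We recall some classical facts about an admissible $\cL$. By hypoellipticity \cite{Ho}, Harnack's inequality \cite{Bo} and left invariance, every positive solution of $\cL u=0$ on $\fS$ satisfies
\begin{equation}\label{eq:harnack}
|Du|\le C_Du,\qquad u(ss')\le e^{C\dist(s')}u(s),
\end{equation}
where $D$ is any left-invariant differential operator on $\fS$.

Let $s_t=(x_t,a_t)$ be the diffusion generated by $\cL$ and started at $e$. Its law has a smooth, strictly positive density $G_t$ with respect to the right Haar measure $dx\,da$, and
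\begin{equation}\label{eq:moments}
\sup_{t\le2}\bE\, e^{\Lambda\dist(s_t)}<\infty\quad\text{for every }\Lambda,
\end{equation}
see \cite{Ho,Bo,Hu}. The process $a_t$ is a non-degenerate Brownian motion with drift $Z$. Except in Section \ref{sec:counter}, we choose the norm of $\fa$ so that $a_t$ has covariance $tI$, and we write $g_t$ for the density of $a_t$. The increments $(y_n,b_n)=s_{n-1}^{-1}s_n$ are independent with density $G_1$. By Lemma \ref{lem:prod}, $x_n$ converges almost surely to
\begin{equation}\label{eq:xinf}
x_\infty=\sigma_{a_0}(y_1)\,\sigma_{a_1}(y_2)\,\sigma_{a_2}(y_3)\cdots .
\end{equation}

The law of $x_\infty$ is the harmonic measure of $\cL$: the functions $s\mapsto\bE f(s\cdot x_\infty)$, with $f$ bounded, are $\cL$-harmonic \cite{Ra,D88,DH}. By hypoellipticity and Harnack's inequality, this law has a smooth positive density $\nu$. Put
$$
\nu_a=(\det\sigma_a)^{-1}\,\nu\circ\sigma_{-a},\qquad P_a=\check\nu_a,\qquad p\bigl((x,a),\xi\bigr)=\nu_a(x^{-1}\xi).
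$$
Then $P_a$ is the \emph{Poisson kernel}, and the Poisson integral of $f$ is $f*P_a(x)=\int f(\xi)p((x,a),\xi)\,d\xi$. Each function $u=p(\cdot,\xi)$ is $\cL$-harmonic and satisfies $u(s)=\bE u(ss_n)$. Applying \eqref{eq:harnack} and \eqref{eq:dist} to these functions we get, locally uniformly in $a$,
\begin{equation}\label{eq:nu}
\nu_a\asymp\nu,\qquad |D\nu_a|\le C_D\nu\quad(D\in\cU_r),\qquad \nu(x\xi)\le C\scal{x}^C\nu(\xi).
\end{equation}
In particular $\nu(\xi)\ge c\scal{\xi}^{-C}$, and $\nu(\xi)\le C\int_{B\xi}\nu$, which tends to $0$ at infinity. Moreover $|\ffi|*\nu\le C_\ffi\nu$ for every Schwartz function $\ffi$, and $\ffi*\nu_a\asymp\nu$ if in addition $\ffi\ge0$ and $\ffi\ne0$.

\subsection{An estimate of the heat kernel}

Given the sequence $(b_n)$, the $y_n$ are independent with densities $h_{b_n}$, where $h_b(y)=G_1(y,b)/g_1(b)$. This function is smooth and positive in $(y,b)$.

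\begin{lemma}\label{lem:heat}
For every $\eps>0$, the functions $e^{-\eps|b|^2}h_b$, $b\in\fa$, form a bounded subset of the Schwartz space $\cS=\cS(\fN)$.
\end{lemma}

\begin{proof}
The function $G_t$ solves the left-invariant hypoelliptic equation $\partial_tG=(\sum_{j\ge1} Y_j^2-Y_0)G$. Let $O$ be the unit ball of $\fS$, let $\eps$ be small and $s=(y,b)$. For each left-invariant operator $D$ on $\fS$, hypoellipticity gives
$$
|DG_1(s)|\le C\int_{1-\eps}^{1+\eps}\!\int_O G_t(ss')\,ds'\,dt\le Ce^{C|b|}\sup_{|t-1|\le\eps}\bP(s_t\in sO).
$$
The last probability is at most $\bP(|a_t-b|\le C)\le Ce^{-(1-2\eps)|b|^2/2}$. By \eqref{eq:moments} it is also at most $C_\Lambda e^{-\Lambda\dist(s)}$ for every $\Lambda$. A weighted geometric mean of these bounds gives
$$
|DG_1(s)|\le C_{D,\eps,\Lambda}\,e^{-(1-3\eps)|b|^2/2}e^{-\Lambda\dist(s)}\quad\text{for every }\Lambda .
$$
An element of $\cU_l$ acting in $y$ is a combination of such operators $D$ with coefficients $O(e^{C|b|})$. Divide by $g_1(b)\ge ce^{-(1+\eps)|b|^2/2}$ and use \eqref{eq:dist}. This proves the claim with $2\eps$ in place of $\eps$.
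\end{proof}

\subsection{A factorization property}

\begin{definition}
The extension $\fS$ has \emph{property} \pF{} if $\fN$ is a direct product $\fN_1\times\dots\times\fN_k$ and $\sigma_a$ acts on the Lie algebra $\fn_j$ of $\fN_j$ as $\exp(\lambda_j(a)E_j)$, for some $\lambda_j\in\fa^*$ and some derivation $E_j$ of $\fn_j$.
\end{definition}

Every extension of rank one has this property. The $E_j$ need not be diagonalizable, and the $\lambda_j$ may be linearly dependent, so $\fS$ need not be a product of rank one groups. We never ask $\cL$ to respect the factors.

The action is \emph{diagonal} if $\fn=\bigoplus\fn_\lambda$ with $\sigma_a=e^{\lambda(a)}$ on $\fn_\lambda$. The forms $\lambda$ that occur are the \emph{roots}. They are all negative on a contracting vector.

\begin{lemma}\label{lem:alg}
For a diagonal action, \pF{} holds if and only if $[\fn_\lambda,\fn_\mu]=0$ for all non-proportional roots $\lambda,\mu$. If it fails, there are non-proportional roots $\lambda,\mu$ and vectors $X\in\fn_\lambda$, $U\in\fn_\mu\setminus[\fn,\fn]$ such that
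\begin{equation}\label{eq:UXV}
V:=[U,X]\ne0,\qquad [U,V]=0 .
\end{equation}
\end{lemma}

\begin{proof}
Clearly \pF{} implies the commutation relations. Let $\mathfrak v$ be a $\sigma$-invariant complement of $[\fn,\fn]$; it generates $\fn$. For each ray of $\fa^*$, consider the subalgebra generated by the root vectors of $\mathfrak v$ whose roots lie on that ray. All its roots lie on the same ray. If root vectors of $\mathfrak v$ with non-proportional roots always commute, these subalgebras commute with each other, their direct sum is $\fn$, and \pF{} holds.

Otherwise there are root vectors $U,X_0\in\mathfrak v$ with non-proportional roots and $[U,X_0]\neq0$. Take $X=(\ad U)^{j-1}X_0$, where $j$ is the largest integer with $(\ad U)^jX_0\ne0$.
\end{proof}

\section{Distributions on $\fN$}\label{sec:dist}

\subsection{The two spaces of integrable distributions}

Let $\diamond$ stand for $l$ or $r$. We denote by $\cB_\diamond$ the algebra of smooth functions $f$ such that $Df$ is bounded for every $D\in\cU_\diamond$. The space $\DL{\diamond}$ is the dual of the closure of $\cD=C_c^\infty(\fN)$ in $\cB_\diamond$. It contains the finite measures, and it is stable under $\cU_\diamond$ and under multiplication by $\cB_\diamond$. The next result is \cite[Theorem 3.1]{DDJP} for $\diamond=l$. The case $\diamond=r$ follows by applying $T\mapsto\check T$.

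\begin{theorem}\label{th:struct}
A distribution $T$ belongs to $\DL{\diamond}$ if and only if it is a finite sum $\sum D_if_i$ with $D_i\in\cU_\diamond$ and $f_i\in L^1$. An equivalent condition is that, for all $\psi\in\cD$, one has $T*\psi\in L^1$ when $\diamond=l$, and $\psi*T\in L^1$ when $\diamond=r$.
\end{theorem}

Such a $T$ acts on $m\in\cB_\diamond$ by $\scal{T,m}=\scal{mT,1}=\sum\int f_i\,{}^t\!D_im$. Regularization also shows that a positive measure in $\DL{\diamond}$ is finite. We write $\mathfrak d_\xi$ for the Dirac mass at $\xi$.

\begin{lemma}\label{lem:mult}
If $m$ is smooth and $m\DL{\diamond}\subset\DL{\diamond}$, then $m\in\cB_\diamond$.
\end{lemma}

\begin{proof}
The functions $\bar m$ and $|m|^2$ are also multipliers. So the positive measure $|m|^2\sum2^{-n}\mathfrak d_{\xi_n}$ is finite for every sequence $(\xi_n)$, and $m$ is bounded. Since $(X^\diamond m)T=X^\diamond(mT)-mX^\diamond T$, the function $X^\diamond m$ is again a multiplier. We conclude by induction.
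\end{proof}

\subsection{The $\cS'$-convolutions}

\begin{definition}
Let $K\in\cS'$. We denote by $\cC_\diamond(K)$ the set of $T\in\cS'$ such that $(\ffi*\check K)T\in\DL{\diamond}$ for all $\ffi\in\cS$. For such $T$ we set $\scal{T*K,\ffi}=\scal{(\ffi*\check K)T,1}$.
\end{definition}

Thus $\cC_l(K)$ is the set of distributions that are $\cS'$-convolvable with $K$ in the sense of \cite{DDJP}. The set $\cC_r(K)$ can be described without derivatives, by Chevalley's condition, which is called $\cS'_3$-convolvability in \cite{DDJP}. On $\R^n$ this equivalence is due to Shiraishi \cite{Sh}.

\begin{proposition}\label{prop:chev}
Let $T,K\in\cS'$. Then $T\in\cC_r(K)$ if and only if $(\psi*T)(\ffi*\check K)\in L^1$ for all $\ffi,\psi\in\cS$.
\end{proposition}

\begin{proof}
Define a continuous linear map $\mathcal A:\cS(\fN\times\fN)\to C(\fN)$ and an automorphism $\mathcal J$ of $\cS(\fN\times\fN)$ by
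$$
\mathcal A\Phi(\xi)=\scal{T_u\otimes\check K_v,\Phi(\xi u^{-1},\xi v^{-1})},\qquad \mathcal J\Phi(x,y)=\Phi(x,x^{-1}y).
$$
Then $\mathcal A(\psi\otimes\ffi)=(\psi*T)(\ffi*\check K)$ and $\mathcal A\mathcal J(\psi\otimes\ffi)=\psi*((\ffi*\check K)T)$. By Theorem \ref{th:struct}, the two conditions say that $\mathcal A\mathcal J$, respectively $\mathcal A$, sends elementary tensors into $L^1$. In either case the resulting bilinear map $\cS\times\cS\to L^1$ is separately continuous by the closed graph theorem, and hence continuous. By the kernel theorem, all of $\cS(\fN\times\fN)$ is then sent into $L^1$. But $\mathcal A$ and $\mathcal A\mathcal J$ have the same range.
\end{proof}

\subsection{Weighted spaces of distributions}

A \emph{weight} is a smooth function $\omega>0$ which, like each of its derivatives, has at most polynomial growth. Then $\omega\DL{\diamond}\subset\cS'$.

\begin{theorem}\label{th:crit}
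Let $K\in\cS'$ and let $\omega$ be a weight. Then $\cC_\diamond(K)=\omega\DL{\diamond}$ if and only if both of the following hold:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item $\omega\,(\ffi*\check K)\in\cB_\diamond$ for every $\ffi\in\cS$;
\item there are $\ffi_1,\dots,\ffi_q\in\cS$ with $\inf_\fN\,\omega\sum_i|\ffi_i*\check K|>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:mult}, (a) is equivalent to the inclusion $\omega\DL{\diamond}\subset\cC_\diamond(K)$. We therefore assume (a).

Suppose that (b) holds, and put $m_i=\omega(\ffi_i*\check K)$. The function $m=\sum|m_i|^2$ belongs to $\cB_\diamond$ and is bounded below, so $1/m\in\cB_\diamond$. For $T\in\cC_\diamond(K)$ we get
$$
\omega^{-1}T=\sum_i\frac{\bar m_i}{m}\,(\ffi_i*\check K)T\in\DL{\diamond}.
$$

Suppose now that (b) fails. By (a), the functionals $k_\xi(\ffi)=\omega(\xi)(\ffi*\check K)(\xi)$ form a bounded, hence equicontinuous, subset of $\cS'$. Take a dense sequence $(\ffi_i)$ in $\cS$ and points $\xi_n$ with $\sum_{i\le n}|k_{\xi_n}(\ffi_i)|\le1/n$. Then $k_{\xi_n}\to0$ weakly. If $K\ne0$, no $k_\xi$ vanishes, and so $\xi_n\to\infty$. If $K=0$, we simply choose $\xi_n\to\infty$.

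The $k_\xi$ are all dominated by one Schwartz norm, and there is a second Schwartz norm $q$ whose unit ball is precompact for the first. Hence $|k_{\xi_n}|\le\eps_nq$ with $\eps_n\to0$. After passing to a subsequence, $\sum\eps_n<\infty$ and $\|\xi_n\|\ge2^n$. Then $T=\sum\omega(\xi_n)\mathfrak d_{\xi_n}$ is tempered, and each $(\ffi*\check K)T$ is a finite measure. So $T\in\cC_\diamond(K)$. But $\omega^{-1}T$ is an infinite positive measure, so it is not in $\DL{\diamond}$.
\end{proof}

Let us apply this to the weights of \cite{DDJP}. Let $|\cdot|$ be a homogeneous norm on $\fN$, $Q$ the homogeneous dimension and $\Gamma\in\R$. Let $\omega$ be the smooth version of $(1+|\xi|)^{Q+\Gamma}$ used there. It satisfies $|D\omega^{\pm1}|\le C_D\omega^{\pm1}$ for $D\in\cU_l\cup\cU_r$, and $\omega(x\xi)\le C\scal{x}^C\omega(\xi)$.

\begin{corollary}\label{cor:size}
Let $P$ be measurable with $P\asymp1/\omega$.
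\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item We always have $\cC_r(P)=\omega\DL{r}$.
\item If $P$ is smooth and $|DP|\le C_DP$ for all $D\in\cU_r$, then $\cC_l(P)=\omega\DL{l}$.
\item If $\fN$ is not abelian, there is a smooth $P\asymp1/\omega$ with $\cC_l(P)\ne\omega\DL{l}$.
\end{enumerate}
\end{corollary}

Kernels with property $(\mathcal R_\Gamma)$, and their dilates, satisfy the hypothesis of (ii). So (ii) contains \cite[Theorem 4.1]{DDJP}.

\begin{proof}
Condition (b) holds with a single $\ffi\ge0$. Condition (a) means that $|D(\ffi*\check P)|\le C/\omega$ for all $D\in\cU_\diamond$. In (i) the derivative falls on $\ffi$. In (ii) it falls on $\check P$, and inversion exchanges $\cU_l$ and $\cU_r$. In both cases the estimate follows from $|\ffi|*\omega^{-1}\le C\omega^{-1}$.

For (iii), choose $X$ and $\xi_n$ such that $X_n=\Ad(\xi_n)X$ tends to infinity and $X_n/\|X_n\|$ tends to some $X_\infty$. Fix $0\le\psi\in\cD$, $\psi\neq0$, and put
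$$
f(\xi)=\sum_n\omega(\xi_n)^{-1}\psi(\xi\xi_n^{-1}).
$$
Choose $x$ with $X_\infty^l(\psi*\psi)(x)\ne0$. If the sequence $(\xi_n)$ is sparse enough, then $0\le f\le C/\omega$ and
$$
\omega(\xi_n)\,X^l(\psi*f)(x\xi_n)=X_n^l(\psi*\psi)(x),
$$
which is unbounded. So (a) fails for $\check P=1/\omega+f$.
\end{proof}

\begin{remark}
For $\omega=1$, the function $\psi*f$ lies in $\cB_r\setminus\cB_l$. By Lemma \ref{lem:mult}, $\cC_l(1)=\DL{l}$ then differs from $\cC_r(1)=\DL{r}$. In view of Proposition \ref{prop:chev}, the convolvability of \cite{DDJP} is equivalent to Chevalley's if and only if $\fN$ is abelian.
\end{remark}

\section{Distributions that are $\cS'$-convolvable with Poisson kernels}\label{sec:main}

\subsection{The characterization in arbitrary rank}

By \eqref{eq:nu}, the function $1/\nu=1/\check P_0$ is a weight.

\begin{theorem}\label{th:main}
Let $\fS=\fN\rtimes\R^d$, with $d\ge1$.
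\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item For every admissible $\cL$ and every $a$, we have $\cC_r(P_a)=\nu^{-1}\DL{r}$.
\item If $\fS$ has property \pF, then for every admissible $\cL$ and every $a$, we have $\cC_l(P_a)=\nu^{-1}\DL{l}$.
\item If the action is diagonal and \pF{} fails, there is an elliptic admissible $\cL$ such that $\cC_l(P_a)\ne\omega\DL{l}$ for every $a$ and every weight $\omega$.
\end{enumerate}
\end{theorem}

For the negative statement we use an inequality that no longer involves the weight.

\begin{lemma}\label{lem:nec}
If $\cC_l(P_a)=\omega\DL{l}$ for some $a$ and some weight $\omega$, then for all $\xi\in\fN$ and $X\in\fn$,
\begin{equation}\label{eq:nec}
\nu(\xi)^2\le Ce^{C\|X\|\,\|\Ad(\xi)X\|}\,\nu(\xi\exp X)\,\nu(\xi\exp(-X)).
\end{equation}
\end{lemma}

\begin{proof}
Fix $0\le\psi\in\cD$, $\psi\ne0$, and let $v=\psi*\nu_a$, so that $v\asymp\nu$. Since $|\ffi*\nu_a|\le C_\ffi\nu$, condition (b) shows that $\omega v$ is bounded below. By (a), $1/(\omega v)\in\cB_l$. Hence, by (a) again,
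$$
Y^r\log v=\frac{\omega\,((Y^r\psi)*\nu_a)}{\omega v}\in\cB_l\qquad(Y\in\fn).
$$
By bilinearity, $|X^lY^r\log v|\le C\|X\|\|Y\|$. Let $F(t)=\log v(\xi\exp tX)$ and $Y=\Ad(\xi)X$. As $\xi\exp tX=\exp(tY)\xi$, we have $F''(t)=(X^lY^r\log v)(\xi\exp tX)$. It remains to use $2F(0)-F(1)-F(-1)\le\sup|F''|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For (i) and (ii) we apply Theorem \ref{th:crit} with $\check K=\nu_a$ and $\omega=1/\nu$. Condition (b) holds with a single $\ffi\ge0$. We also have
\begin{equation}\label{eq:both}
|D\nu_a|\le C_D\nu\qquad(D\in\cU_\diamond),
\end{equation}
locally uniformly in $a$. For $\diamond=r$ this is part of \eqref{eq:nu}. For $\diamond=l$ it follows under \pF{} from Theorem \ref{th:sharp} below, because $\sigma_a$ preserves $\cU_l$ and $\nu_a\asymp\nu$. In particular $|D(1/\nu)|\le C_D/\nu$. Moreover $D(\ffi*\nu_a)$ equals $(D\ffi)*\nu_a$ or $\ffi*D\nu_a$, so it is $O(\nu)$. Leibniz's rule gives (a).

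For (iii), Proposition \ref{prop:counter} below provides an operator for which \eqref{eq:nec} fails.
\end{proof}

\subsection{Symmetric spaces}

Let $G/K$ be a Riemannian symmetric space of non-compact type, identified with the group $\fS=\fN A$ of an Iwasawa decomposition. Its Laplace--Beltrami operator is admissible, so Theorem \ref{th:main}(i) applies to the classical Poisson kernel.

\begin{corollary}\label{cor:sym}
For this kernel, $\cC_l(P_a)=\omega\DL{l}$ for some weight $\omega$ if and only if all irreducible factors of $G/K$ have rank one.
\end{corollary}

\begin{proof}
If all factors have rank one, then \pF{} holds. Otherwise there are simple roots $\lambda_0,\mu$ with negative scalar product. Take $0\ne U\in\fn_\mu$ and complete it, using the Cartan involution, to a copy of $\mathfrak{sl}_2$. The space $\fn_{\lambda_0}$ has negative weight for this copy, so $\ad U$ is injective on it. As in Lemma \ref{lem:alg}, we obtain root vectors $X,V$ satisfying \eqref{eq:UXV}, and the root of $V$ is not proportional to $\mu$.

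Let $o$ be the origin of the boundary $G/MA\overline{\fN}$ and $m$ its $K$-invariant probability measure. Put $\Pi(g,\cdot)=d(gm)/dm$. This function is jointly continuous, satisfies $\Pi(kgk',k\zeta)=\Pi(g,\zeta)$ for $k,k'\in K$, and is related to $\nu$ by $\nu(x\xi)/\nu(\xi)=\Pi(x^{-1},\xi o)$; see \cite{Fu}.

Let $\xi_n=\exp(nU)$. A computation in $SL_2(\R)$ gives $\xi_no\to wo$, where $w\in K$ represents the reflection in $\mu$. This reflection permutes the positive roots that are not proportional to $\mu$, so $V'=\Ad(w^{-1})V\in\fn$. We have $\xi_n\exp(tX/n)=\exp(tX/n+tV)\xi_n$. Therefore
$$
\lim_{n\to\infty}\frac{\nu(\xi_n\exp(tX/n))}{\nu(\xi_n)}=\Pi(\exp(-tV),wo)=\frac{\nu(\exp tV')}{\nu(0)}.
$$
Also $\|tX/n\|\,\|\Ad(\xi_n)tX/n\|\to0$. So \eqref{eq:nec} would give $\nu(0)^2\le C\nu(\exp tV')\nu(\exp(-tV'))$ for all $t$. This is impossible, as $\nu$ vanishes at infinity.
\end{proof}

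\subsection{The Dirichlet problem}

\begin{theorem}\label{th:dir}
Let $\cL$ be admissible with drift $Z$. Let $\diamond=r$, or let $\diamond=l$ and assume \pF. For $T\in\nu^{-1}\DL{\diamond}$, the convolution $T*P_a(x)$ is a smooth $\cL$-harmonic function of $(x,a)$, and $T*P_{tZ}\to T$ in $\cS'$ as $t\to+\infty$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{th:struct} to $\nu T$, and use Leibniz's rule and \eqref{eq:both}. We obtain finitely many $f_i\in L^1(\nu\,d\xi)$ and $D_i\in\cU_\diamond$ such that
\begin{equation}\label{eq:rep}
\scal{mT,1}=\sum_i\int f_i\,D_im\qquad\text{whenever }m/\nu\in\cB_\diamond .
\end{equation}
Put $u(s)=\sum\int f_i(\xi)D_ip(s,\xi)\,d\xi$, where $D_i$ acts in $\xi$. The integrands are harmonic in $s=(x,a)$. By \eqref{eq:nu} and \eqref{eq:both}, they are bounded by $C\scal{x}^C|f_i|\nu$, locally uniformly in $a$. So $u$ is a continuous weak solution of $\cL u=0$, and hence a smooth one. Fubini's theorem and \eqref{eq:rep} with $m=\ffi*\nu_a$ give $T*P_a=u(\cdot,a)$.

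Now let $a=tZ$ and $\ffi\in\cS$. As $t\to\infty$, the $\nu_a$ form an approximate identity. So all right-invariant derivatives of $\ffi*\nu_a$ converge pointwise to those of $\ffi$, and the same follows for all other derivatives. By \eqref{eq:rep} and dominated convergence, it suffices to prove
\begin{equation}\label{eq:dom}
|D(\ffi*\nu_{tZ})|\le C_{D,\ffi}\,\nu\qquad(t\ge0,\ D\in\cU_\diamond).
\end{equation}
For $\diamond=r$ the derivative falls on $\ffi$, and \eqref{eq:dom} follows from Proposition \ref{prop:mean} below.

Let $\diamond=l$, and use the notation of Section \ref{sec:sharp}. Take $\chi_j\in\cD(\fN_j)$ equal to $1$ on the unit ball. For $I\subset\{1,\dots,k\}$ put
$$
\chi_I(y)=\prod_{j\in I}\chi_j(y_j)\prod_{j\notin I}(1-\chi_j(y_j)),
$$
so that $\sum_I\chi_I=1$. Fix $I$. We may assume that $D=D'D''$, where $D'$ is a product of fields from the $\fn_j$ with $j\in I$, and $D''$ is a product of fields from the other factors. Then
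$$
D(\ffi*(\chi_I\nu_a))(\xi)=\int D'_\xi[\ffi(\xi y^{-1})]\;D''(\chi_I\nu_a)(y)\,dy .
$$
A field $X\in\fn_j$ in $D'$ acts on $\ffi$ as $(\Ad(y_j)X)^l$, and $y_j$ is bounded on the support of $\chi_I$. So the first factor is $O(\scal{\xi y^{-1}}^{-A})$ for every $A$. A field $X\in\fn_j$ in $D''$ acts on $\nu$ as $(\sigma_{-a}X)^l$, at the point $\zeta=\sigma_{-a}y$. On the support of $\chi_I$ we have $|\zeta_j|\ge e^{-\lambda_j(a)}$, whence $\|\delta_{r(\zeta)}^{-1}\sigma_{-a}X\|\le\|X\|$. By Theorem \ref{th:sharp}, the second factor is $O(\nu_a(y))$, uniformly in $a$. Proposition \ref{prop:mean} again gives \eqref{eq:dom}.
\end{proof}

\section{Global estimates for Poisson kernels}\label{sec:glob}

\subsection{The time spent by a weighted walk near its maximum}

The stochastic calculus used here can be found in \cite{RY}.

\begin{lemma}\label{lem:trap}
Let $w$ be a standard real Brownian motion started at $w_0\le0$, and let $m\geq1$ be an integer. Let $F:\R^m\to\R$ be $\Lambda$-Lipschitz for the maximum norm, and let $\bQ$ be the probability with density proportional to $e^{F(w_1,\dots,w_m)}$. Let $\tau$ be the smaller of $m$ and the first integer $n$ with $w_n>0$. Then for $\gamma>0$,
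$$
S:=\bE_\bQ\sum_{0\le n<\tau}e^{\gamma w_n}\le C(\Lambda,\gamma).
$$
\end{lemma}

\begin{proof}
Note that $S\le m<\infty$. After mollifying, we may assume that $F$ is smooth, with $\sum|\partial_iF|\le\Lambda$. Let $(\cG_t)$ be the filtration of $w$. Apply Girsanov's theorem to the martingale $\bE[e^F|\cG_t]$. It gives $dw_t=\beta_t\,dt+d\tilde w_t$, where $\tilde w$ is a $\bQ$-Brownian motion and $\beta_t$ is the logarithmic derivative of this martingale with respect to the current position:
$$
\beta_t=\bE_\bQ\Bigl[\sum_{i>t}\partial_iF\Bigm|\cG_t\Bigr].
$$
Thus $|\beta|\le\Lambda$, and $\beta$ is the sum of a bounded continuous $\bQ$-martingale $N$ and of the jumps $\Delta\beta_n=-\bE_\bQ[\partial_nF|\cG_n]$ at the integers. We have $\bE_\bQ\sum|\Delta\beta_n|\le\Lambda$. It\^o's formula for $\beta^2$ then gives $\bE_\bQ[N,N]_m\le3\Lambda^2$.

Let $\theta\in\{\gamma/2,2\gamma/3\}$. On $[n,n+1]$, the increment $w_t-w_n$ is within $\Lambda$ of $\tilde w_t-\tilde w_n$. Also $w_n\le0$ for $n<\tau$. Conditioning on $\cG_n$ and summing over $n$, we obtain
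\begin{equation}\label{eq:t1}
\bE_\bQ\int_0^\tau e^{2\theta w_t}dt\le CS,\qquad \bE_\bQ\, e^{\gamma w_\tau}\le\bE_\bQ\sum_{n<\tau}e^{\gamma w_{n+1}}\le CS,
\end{equation}
and
\begin{equation}\label{eq:t2}
\bE_\bQ\int_0^\tau\min(e^{\gamma w_t/2},e^{2\gamma w_t/3})\,dt\ge cS .
\end{equation}
Now apply It\^o's formula to $\Phi_t=e^{\theta w_t}(\beta_t+\theta/2)$. Up to a square integrable martingale term, $\Phi_{\tau-}-\Phi_0$ equals
$$
\theta\int_0^\tau e^{\theta w_t}\Bigl(\beta_t+\frac\theta2\Bigr)^2dt+\theta\int_0^\tau e^{\theta w_t}\,d[\tilde w,N]_t+\sum_{0<n<\tau}e^{\theta w_n}\Delta\beta_n .
$$
The last sum has $L^1$-norm at most $\Lambda$. The middle term has $L^1$-norm at most $CS^{1/2}$, by the Kunita--Watanabe inequality and \eqref{eq:t1}. Further $|\Phi_0|\le C$, and $\bE_\bQ|\Phi_{\tau-}|\le CS^{\theta/\gamma}$ by \eqref{eq:t1} and H\"older's inequality. Hence
$$
\bE_\bQ\int_0^\tau e^{\theta w_t}(\beta_t+\theta/2)^2\,dt\le C(1+S)^{2/3}.
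$$
Add these inequalities for the two values of $\theta$. Since $(\beta+\gamma/4)^2+(\beta+\gamma/3)^2\ge c$ for all real $\beta$, \eqref{eq:t2} yields $S\le C(1+S)^{2/3}$. So $S\le C$.
\end{proof}

Let $\lambda_1,\dots,\lambda_k\in\fa^*$ satisfy $\lambda_j(Z)<0$. For the walk $(a_n)$ put
$$
M_j=\max_{n\ge0}e^{\lambda_j(a_n)},\qquad \rho_{j,n}=\frac{e^{\lambda_j(a_{n-1})}}{M_j},\qquad \ell_\eps=\sum_{j=1}^k\sum_{n\ge1}\rho_{j,n}\,e^{\eps|b_n|^2}.
$$
Then $M_j\ge1$, $\rho_{j,n}\le1$ and $\ell_\eps\ge1$. We regard these as functions on the set of sequences with $a_0=0$ and $a_n/n\to Z$. A measurable function $W>0$ on this set is called \emph{$\Lambda$-regular} if
$$
|\log W(a)-\log W(a')|\le\Lambda\sup_n|a_n-a'_n| .
$$
The functions $M_j$, $\rho_{j,n}$ and $\ell_0$ are regular, with a constant that depends only on the $\lambda_j$. Products of regular functions are regular.

\begin{proposition}\label{prop:max}
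Let $p\ge1$ be an integer and $0\le\eps\le1/(4p)$. For every $\Lambda$-regular $W$, we have $\bE[W\ell_\eps^{\,p}]\le C_{\Lambda,p}\,\bE W$.
\end{proposition}

\begin{proof}
We may assume that $\bE W<\infty$. Fix $\lambda=\lambda_j$ and an integer $v\ge0$, and let $\tau_v$ be the first $n$ with $\lambda(a_n)>v$. We claim that
\begin{equation}\label{eq:level}
\bE\Bigl[W\sum_{n<\tau_v}e^{\lambda(a_n)-v}\Bigr]\le C_\Lambda\bE W .
\end{equation}
By monotone convergence we may restrict the sum to $n<m$. We may then replace $W$ by $\bE[W|a_1,\dots,a_m]$, whose logarithm is $\Lambda$-Lipschitz in $(a_1,\dots,a_m)$ for the maximum norm. Condition on the orthogonal projection of the walk to $\ker\lambda$, and set $w_n=(\lambda(a_n)-v)/|\lambda|$. The Cameron--Martin formula removes the drift of $w$, at the price of a factor proportional to $e^{\lambda(Z)w_m/|\lambda|}$. Now \eqref{eq:level} is Lemma \ref{lem:trap} with $\gamma=|\lambda|$.

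The functions $W_v=We^{-|v-\log M_j|}$ are $(\Lambda+|\lambda|)$-regular, and $\sum_vW_v\le CW$. Keeping only the term $v=\lceil\log M_j\rceil$ on the right, we see that
$$
W\sum_n\rho_{j,n}\le e^2\sum_{v\ge0}W_v\sum_{n<\tau_v}e^{\lambda(a_n)-v}.
$$
So \eqref{eq:level}, applied to each $W_v$, gives $\bE[W\ell_0]\le C_\Lambda\bE W$. Since $W\ell_0^{\,p-1}$ is regular, induction gives $\bE[W\ell_0^{\,p}]\le C_{\Lambda,p}\bE W$.

Finally, expand $W\ell_\eps^{\,p}$ as a sum of terms $W'\prod_{i=1}^pe^{\eps|b_{n_i}|^2}$, where $W'=W\prod_i\rho_{j_i,n_i}$. Replacing the increments $b_{n_i}$ by $0$ turns $W'$ into a variable independent of them, and changes $\log W'$ by at most $C\sum|b_{n_i}|$. As $\eps p\le1/4$, Gaussian integration gives $\bE[W'\prod e^{\eps|b_{n_i}|^2}]\le C\bE W'$, uniformly in the indices. Summing, we get $\bE[W\ell_\eps^{\,p}]\le C\bE[W\ell_0^{\,p}]$.
\end{proof}

\subsection{Two-sided estimates under property \pF}\label{sec:sharp}

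Assume \pF, and let $\cL$ be admissible. After rescaling each pair $(\lambda_j,E_j)$, we have $\lambda_j(Z)<0$, and the eigenvalues of $E_j$ have real parts greater than $1$. Choose the scalar product of $\fn$ so that the $\fn_j$ are orthogonal and $(E_jv,v)\ge\|v\|^2$ on $\fn_j$. Then $\|t^{E_j}v\|\le t\|v\|$ for $t\le1$, and $t\|v\|\le\|t^{E_j}v\|\le t^C\|v\|$ for $t\ge1$.

For $0\neq\xi_j\in\fN_j$, let $|\xi_j|$ be the unique $t>0$ with $\|t^{-E_j}\xi_j\|=1$, and let $|0|=0$. For $r\in(0,\infty)^k$, let $\delta_r$ be the automorphism of $\fN$ that acts as $r_j^{E_j}$ on $\fN_j$. With $M=(M_1,\dots,M_k)$, set
$$
r(\xi)=\bigl(\max(1,|\xi_j|)\bigr)_{j\le k},\qquad J=\det\delta_M^{-1}=\prod_jM_j^{-\operatorname{tr}E_j},
$$
$$
\Theta(r)=\bE[\,J\,;\ M_j\ge r_j\text{ for all }j\,].
$$
Note that $\Theta$ involves only the Gaussian walk $(a_n)$.

\begin{theorem}\label{th:sharp}
We have $\nu(\xi)\asymp\Theta(r(\xi))$. Moreover, for $X_1,\dots,X_q\in\fn$,
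$$
|X_1^l\cdots X_q^l\nu(\xi)|\le C_q\,\nu(\xi)\prod_{i=1}^q\|\delta_{r(\xi)}^{-1}X_i\| .
$$
In particular $|D\nu|\le C_D\nu$ for every $D\in\cU_l$.
\end{theorem}

\begin{remark}
If $k=1$, the Cram\'er--Lundberg estimate gives $\bP(M_1\ge r)\asymp r^{-\Gamma}$ for $r\ge1$ and some $\Gamma>0$. Hence $\Theta(r)\asymp r^{-\operatorname{tr}E_1-\Gamma}$, and we recover the rank one estimates from \cite{BDH} that are used in \cite{DDJP}.
\end{remark}

\begin{proof}
Fix $\xi$, write $r=r(\xi)$, and put $R=\max(1,r_1/M_1,\dots,r_k/M_k)$. All constants will be independent of $\xi$.

\smallskip
\noindent\emph{Step 1: a regular weight.} Restrict $b_1$ to a bounded non-empty open set on which all $\lambda_j\ge1$, for instance a neighbourhood of a large multiple of $-Z$. There $M_j=e^{\lambda_j(b_1)}M_j'$, where $M'$ is a copy of $M$ independent of $b_1$. Hence $\Theta(r'/e)\le C_0\Theta(r')$ for every $r'$. Fix $A>\log C_0$ and let $W=R^{-A}J$. This function is regular, uniformly in $\xi$, and
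$$
\bE W\le\sum_{i\ge0}e^{-A(i-1)}\Theta(e^{-i}r)\le C\Theta(r).
$$
By Proposition \ref{prop:max},
\begin{equation}\label{eq:Wl}
\bE[W\ell_\eps^{\,p}]\le C_p\Theta(r)\qquad(\eps\le1/(4p)).
\end{equation}

\smallskip
\noindent\emph{Step 2: the conditional density.} Condition on the sequence $(b_n)$, and write $y_{n,j}$ for the $\fN_j$-component of $y_n$. Let $n_j$ be the first $n$ with $\rho_{j,n}=1$. Put
$$
I=\{n_1,\dots,n_k\},\qquad y^*=(y_{n_1,1},\dots,y_{n_k,k})\in\fN,
$$
and call the remaining components $y_{n,j}$ \emph{free}. The factors $\fN_j$ commute with each other, so \eqref{eq:xinf} gives
$$
\delta_M^{-1}x_\infty=u\,y^*v,\qquad u_j=\prod_{n<n_j}\rho_{j,n}^{E_j}y_{n,j},\qquad v_j=\prod_{n>n_j}\rho_{j,n}^{E_j}y_{n,j}.
$$
The elements $u,v$ depend only on the free components. By Lemma \ref{lem:prod},
$$
\scal{u}+\scal{v}\le C\Sigma^C,\qquad\text{where }\Sigma=1+\sum_j\sum_{n\ne n_j}\rho_{j,n}\|y_{n,j}\| .
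$$
Let $\pi$ be the product of the laws $h_{b_n}(y_n)\,dy_n$ for $n\notin I$, and of Lebesgue measure in the free components of $y_n$ for $n\in I$. Since Haar measure is bi-invariant, the conditional density of $x_\infty$ is
\begin{equation}\label{eq:cond}
\nu^b(\xi)=J\int\prod_{n\in I}h_{b_n}(y_n)\,d\pi,\qquad\text{with }y^*=u^{-1}(\delta_M^{-1}\xi)v^{-1}.
\end{equation}

\smallskip
\noindent\emph{Step 3: upper bounds.} Let $q\ge0$, and normalize so that $\|\delta_r^{-1}X_i\|=1$. In \eqref{eq:cond}, the field $X_i^l$ acts on the variable $y^*$ as $(\Ad(v)\delta_M^{-1}X_i)^l$. This vector has norm at most $C(\Sigma R)^C$. Moreover
$$
R\le\scal{\delta_M^{-1}\xi}\le C\Sigma^C\prod_{n\in I}\scal{y_n}^C .
$$
By Lemma \ref{lem:heat}, the derivative $X_1^l\cdots X_q^l$ of the integrand is therefore bounded by
$$
C_{\eps,A'}\,R^{-A}\,\Sigma^{p}\prod_{n\in I}e^{\eps|b_n|^2}\scal{y_n}^{-A'}.
$$
Here $\eps>0$ and $A'$ are arbitrary, and the integer $p$ does not depend on them. We take $A'$ large and drop the components of $y^*$ from $\scal{y_n}$. The measure $\prod_{n\in I}\scal{y_n}^{-A'}d\pi$ then has bounded mass. For this measure, the $L^p$-norm of each free $\|y_{n,j}\|$ is at most $Ce^{\eps|b_n|^2}$, again by Lemma \ref{lem:heat}. By Minkowski's inequality, the $L^p$-norm of $\Sigma$ is at most $C\ell_\eps$. Since $e^{\eps|b_n|^2}\le\ell_\eps$ for $n\in I$, we obtain
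$$
|X_1^l\cdots X_q^l\nu^b(\xi)|\le C_\eps\,W\ell_\eps^{\,p+k}.
$$
Take $\eps=1/(4(p+k))$. As $W\le1$ and $\ell_\eps^{\,p+k}$ is integrable, we may differentiate $\nu=\bE\nu^b$ under the expectation. By \eqref{eq:Wl},
\begin{equation}\label{eq:upper}
|X_1^l\cdots X_q^l\nu(\xi)|\le C_q\Theta(r).
\end{equation}

\smallskip
\noindent\emph{Step 4: the lower bound.} We have $\bE[J;R=1]=\Theta(r)$, and $W=J$ when $R=1$. By \eqref{eq:Wl} and Markov's inequality, there is a constant $A_1$ such that the event $\cE=\{R=1,\ \ell_{1/4}\le A_1\}$ satisfies $\bE[J;\cE]\ge\Theta(r)/2$.

On $\cE$, the point $\delta_M^{-1}\xi$ is bounded, and so are the $b_n$ with $n\in I$. Restrict $\pi$ to the set where the free components of the $y_n$, $n\in I$, have norm at most $1$. This set has mass comparable to $1$, and the integral of $\Sigma$ over it is at most $C\ell_{1/4}\le C$. So $\Sigma\le C$ on a subset of mass at least $c$. On this subset $y^*$ is bounded, and hence $h_{b_n}(y_n)\ge c$ for $n\in I$. Thus $\nu^b(\xi)\ge cJ$ on $\cE$, and $\nu(\xi)\ge c\Theta(r)$. Together with \eqref{eq:upper}, this proves the theorem.
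\end{proof}

\subsection{A kernel for extensions without property \pF}\label{sec:counter}

\begin{proposition}\label{prop:counter}
If the action is diagonal and \pF{} fails, there is an elliptic admissible operator whose kernel does not satisfy \eqref{eq:nec}.
\end{proposition}

Take $\lambda,\mu,U,X,V$ as in Lemma \ref{lem:alg}, and a contracting vector $Z$ with $\mu(Z)=-1$. As $\lambda$ and $\mu$ are independent, there is $H\in\fa$ on which no root vanishes and such that
$$
\mu(H)=1,\qquad(\lambda+\mu)(H)<0 .
$$
Let $\fN^+$ and $\fN^-$ be the subgroups corresponding to the roots that are positive and negative on $H$. Then $U\in\fn^+$ and $X,V\in\fn^-$. The product map $\fN^-\times\fN^+\to\fN$ is triangular in root coordinates ordered by the values of the roots at $Z$. So every $z\in\fN$ factors uniquely as $z=z^-z^+$, and $z^\pm\in\fN^\pm$ are polynomial in $z$.

\begin{lemma}\label{lem:minus}
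Let $0\le t_1\le\dots\le t_n$ and $z=\sigma_{t_1H}(z_1)\cdots\sigma_{t_nH}(z_n)$. Then $\scal{z^-}\le C(1+\sum\|z_i\|)^C$, with $C$ independent of $n$ and of the $t_i$.
\end{lemma}

\begin{proof}
The group $\fS$ acts on $\fN/\fN^+\simeq\fN^-$. Grade the polynomials on this space by the dilations $\sigma_{-tZ}$. Let $\mathcal V$ consist of those whose degree does not exceed that of some coordinate. This finite-dimensional space is $\fS$-invariant. Let $\varpi$ be the representation on $\mathcal V^*$ for which $\varpi(s)\mathrm{ev}_\zeta=\mathrm{ev}_{s\cdot\zeta}$. In the basis dual to the monomials, $d\varpi(\fn)$ is strictly triangular, and $\varpi(0,tH)$ is diagonal with entries in $(0,1]$ for $t\ge0$. Now
$$
\mathrm{ev}_{z^-}=\varpi(0,t_1H)\,\varpi(z_1)\,\varpi(0,(t_2-t_1)H)\,\varpi(z_2)\cdots\varpi(z_n)\,\mathrm{ev}_0 .
$$
Expand each $\varpi(z_i)=\exp d\varpi(z_i)$ and argue as in Lemma \ref{lem:prod}.
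\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Since $\mu(H-Z)=2>0$, there is a scalar product on $\fa$ for which $H-Z$ represents $\mu$. Let $\Delta_\fa$ be its Laplacian, and let $(X_i)$ be a basis of $\fn$, viewed as left-invariant fields on $\fS$. For $\Gamma\ge1$ put
$$
\cL=\frac1{2\Gamma}\Delta_\fa+Z+\sum_iX_i^2 .
$$
Then $b_n$ is Gaussian with mean $Z$ and covariance $I/\Gamma$. As $|\mu|^2=2$, we have $\bE e^{\Gamma\mu(b_n)}=1$. To \emph{tilt} the $n$-th step will mean to multiply the law of $(y_n,b_n)$ by $e^{\Gamma\mu(b_n)}$. This changes the mean of $b_n$ to $H$ and keeps its covariance. By \eqref{eq:dist} and \eqref{eq:moments}, $\|y_n\|$ has moments of all orders for both laws.

For a large integer $m$ set $\xi=\exp(e^mU)$ and
$$
\xi_\pm=\xi\exp(\pm e^{-m/2}X)=\exp\bigl(\pm(e^{-m/2}X+e^{m/2}V)\bigr)\,\xi .
$$
We shall find $C_1$ and $\kappa>0$, \emph{independent of $\Gamma$}, such that for all large $m$,
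\begin{equation}\label{eq:gap}
\nu(\xi)\ge e^{-(\Gamma+C_1)m},\qquad \nu(\xi_\pm)\le C_\Gamma\, e^{-(1+\kappa)\Gamma m}.
\end{equation}
The exponent in \eqref{eq:nec} stays bounded for the vector $e^{-m/2}X$. So \eqref{eq:gap} contradicts \eqref{eq:nec} as soon as $\kappa\Gamma>C_1$. Below, $\eta\in(0,1)$ is a parameter and $m$ is large in terms of $\Gamma$ and $\eta$. The constants $C,c$ do not depend on $\Gamma,\eta,m$.

\smallskip
\noindent\emph{The lower bound.} Consider the event that $|a_n-nH|\le\eta m$ and $\|y_n\|\le e^{\eta m}$ for all $n\le m$. If the first $m$ steps are tilted, its probability tends to $1$. So its true probability is at least $\frac12e^{-\Gamma(1+C\eta)m}$. On this event,
$$
x_m=\prod_{n=1}^m\sigma_{(n-1)H}(z_n),\qquad \sigma_{-mH}(x_m^{-1})=\prod_{n=1}^m\sigma_{-nH}(z_{m+1-n}^{-1}),
$$
with $\|z_n\|\le e^{C\eta m}$. Lemma \ref{lem:minus}, used for $H$ and for $-H$, gives
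$$
\scal{x_m^-}\le e^{C\eta m},\qquad\scal{\sigma_{-mH}x_m^+}\le e^{C\eta m}.
$$
Write $x_\infty=x_m\sigma_{a_m}(x')$, where $x'$ has density $\nu$ and is independent of the first $m$ steps. The set
$$
\Omega=\sigma_{-a_m}\bigl((x_m^+)^{-1}\,(B\cap\sigma_{mH}B)\,\xi\bigr)
$$
has Haar measure at least $e^{-Cm}$. Since $\sigma_{-mH}\xi=\exp U$, it lies in the ball of radius $e^{C\eta m}$. On this ball $\nu\ge e^{-C_\Gamma\eta m}$, by \eqref{eq:nu}, with $C_\Gamma$ independent of $\eta$. If $x'\in\Omega$, then $x_\infty\in x_m^-B\xi$. Using \eqref{eq:nu} once more, we get
$$
e^{-(\Gamma+C+C_\Gamma\eta)m}\le\bP\bigl(\|x_\infty\xi^{-1}\|\le e^{C\eta m}\bigr)\le e^{C_\Gamma\eta m}\nu(\xi).
$$
Choosing $\eta$ small in terms of $\Gamma$ gives the first half of \eqref{eq:gap}.

\smallskip
\noindent\emph{The upper bound.} This time $\eta$ is a small number independent of $\Gamma$, and $\kappa=\eta^2/d$. Let $\cE=\{x_\infty\in B\xi_\pm\}$. By \eqref{eq:nu}, $\nu(\xi_\pm)\le C_\Gamma\bP(\cE)$.

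As $U\notin[\fn,\fn]$, there is a homomorphism $\theta:\fN\to\R$ with $\theta(U)=1$ and $\theta\circ\sigma_a=e^{\mu(a)}\theta$. On $\cE$ we have
\begin{equation}\label{eq:onE}
\theta(x_\infty)\ge e^m-C,\qquad\scal{x_\infty^-}\ge e^{cm}.
\end{equation}
For the second inequality, note that $(\xi_\pm)^-$ has norm at least $ce^{m/2}$ and equals $(z^{-1}x_\infty^-)^-$ for some $z\in B$.

Let $\cE'$ be the part of $\cE$ on which $\|y_n\|\le ne^{\kappa m/2}$ for all $n\ge1$, and $\mu(a_n)\le-n/2$ for all $n\ge m^2$. Moment and Gaussian bounds give $\bP(\cE\setminus\cE')=O(e^{-Am})$ for every $A$. Let $\tau$ be the first $n$ with $\mu(a_n)\ge(1-\kappa)m$. On $\cE'\cap\{\tau=\infty\}$ we would have
$$
\theta(x_\infty)=\sum_ne^{\mu(a_{n-1})}\theta(y_n)\le Cm^4e^{(1-\kappa/2)m},
$$
contrary to \eqref{eq:onE}. So $\tau<\infty$ on $\cE'$. If $\widetilde\bP$ is the law obtained by tilting the steps $n\le\tau$, then
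$$
\bP(\cE')\le e^{-(1-\kappa)\Gamma m}\,\widetilde\bP(\cE').
$$

Under $\widetilde\bP$, the sequence $w_n=a_n-\min(n,\tau)H-(n-\tau)_+Z$ is a centred Gaussian walk whose steps have covariance $I/\Gamma$. Suppose that $\cE'$ occurs and that $|w_n|\le\eta(m+n)$ for all $n$. If $\eta$ is small, this forces $\tau\le2m$. Moreover
$$
x_\infty=\prod_{n\ge0}\sigma_{\min(n,\tau)H}(z_n),\qquad z_n=\sigma_{w_n+(n-\tau)_+Z}(y_{n+1}),
$$
and, for small $\eta$,
$$
\sum_n\|z_n\|\le Ce^{\kappa m/2}\sum_n(n+1)\,e^{C\eta(m+n)-c(n-2m)_+}\le e^{C\eta m}.
$$
By Lemma \ref{lem:minus}, $\scal{x_\infty^-}\le e^{C\eta m}$. We fix $\eta$ so small that this contradicts \eqref{eq:onE}. Thus on $\cE'$ we have $|w_n|>\eta(m+n)$ for some $n$.

A standard Brownian motion meets the line $\alpha+\beta t$, where $\alpha,\beta>0$, with probability $e^{-2\alpha\beta}$. Applying this to each coordinate of $\pm\sqrt\Gamma\,w$, we get
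$$
\widetilde\bP(\cE')\le2d\,e^{-2\Gamma\eta^2m/d}=2d\,e^{-2\kappa\Gamma m}.
$$
This gives the second half of \eqref{eq:gap}.
\end{proof}

\subsection{Averages near the boundary}

The last estimate holds for every extension and every admissible operator.

\begin{proposition}\label{prop:mean}
There is an exponent $A$ such that, for all $t\ge0$ and $\xi\in\fN$,
$$
\int_\fN\scal{x}^{-A}\nu_{tZ}(x^{-1}\xi)\,dx\le C\nu(\xi).
$$
\end{proposition}

\begin{proof}
Let $u=p(\cdot,\xi)$. It is enough to prove, uniformly in $\xi$, that
\begin{equation}\label{eq:ball}
\int_Bu(x,tZ)\,dx\le Cu(e).
\end{equation}
Indeed, replacing $\xi$ by $z^{-1}\xi$ then bounds the integral over $zB$ by $C\scal{z}^C\nu(\xi)$, and we integrate this in $z$ against a large negative power of $\scal{z}$. By \eqref{eq:harnack}, we may assume that $t$ is a large integer.

Fix a small $\eta>0$. Let $n=\lfloor\eps t\rfloor$ and $m=t+n$, where $0<\eps\le\eta$. If $\eps$ is small enough, then \eqref{eq:harnack} and \eqref{eq:moments} give, for every $s\in\fS$,
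$$
\bE[u(ss_n);\dist(s_n)>\eta t]\le u(s)\,e^{-\eta t}\bigl(\bE e^{(C+1)\dist(s_1)}\bigr)^n\le\tfrac12u(s).
$$
Hence $u(s)\le2\bE[u(ss_n);\dist(s_n)\le\eta t]$. On the latter event, \eqref{eq:dist} gives $\sigma_{tZ}(x_n)\in B$ and $|a_n-nZ|\le C_1\eta m$, with $C_1$ independent of $\eta$. Take $s=(x,tZ)$ and integrate over $x\in B$. Since $g_n(a-tZ)\le(m/n)^{d/2}g_m(a)$, we obtain
$$
\int_Bu(x,tZ)\,dx\le C\int_{|a-mZ|\le C_1\eta m}\ \int_{BB}u(x,a)\,dx\;g_m(a)\,da .
$$
We now show that, for such $a$, the conditional density of $x_m$ given $a_m=a$ is at least $c$ on $BB$. The right-hand side is then at most $C\bE u(s_m)=Cu(e)$, which is \eqref{eq:ball}.

Given $a_m=a$, the vector $a_i-iZ$ is Gaussian, with mean of norm at most $C_1\eta i$ and covariance at most $iI$. Each $b_i$ has bounded mean and covariance at most $I$. So $\|y_i\|$ has bounded conditional expectation, by Lemma \ref{lem:heat}. A union bound gives a constant $A_1$, independent of $m$ and $a$, such that with conditional probability at least $1/2$,
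$$
|a_i-iZ|\le2C_1\eta i+A_1\quad(1\le i\le m),\qquad\|y_i\|\le A_1i^2\quad(2\le i\le m).
$$
If $\eta$ is small, then $\|\sigma_{a_i}\|\le Ce^{-ci}$ on this event. By Lemma \ref{lem:prod}, the element $v=\sigma_{a_1}(y_2)\cdots\sigma_{a_{m-1}}(y_m)$ is then bounded, and so is $b_1=a_1$. Neither the event nor $v$ involves $y_1$. Given all the other variables, $x_m=y_1v$ therefore has density $x\mapsto h_{b_1}(xv^{-1})$, which is bounded below on $BB$.
\end{proof}

\end{document}
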